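\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\prob}{\mathsf{P}}
\newcommand{\expec}{\mathsf{E}}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\thput}{\mathsf{Th}}
\newcommand{\thputD}{\mathsf{Th}_{\mathsf{D}}}
\newcommand{\val}{\mathsf{Val}}
\newcommand{\valD}{\mathsf{Val}_{\mathsf{D}}}

\title{A Short Proof of the Guarantee for Decentralized Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An operator of $K$ service locations discloses information in order to attract
a customer. Mirzavand Boroujeni, Iyer, and Cooper (2025) proved that, when the
locations have independent states, letting each location signal by itself
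retains at least a fraction $1-(1-1/K)^K$ of the best centralized probability
of joining. We give a one-paragraph proof. Each location redraws the
centralized signal given its own state. The customer's beliefs about the
individual locations then keep their distributions and become independent, so
the theorem reduces to comparing two unions of events. The proof needs no
revelation principle, linear program, or obedience constraint. We also give
short derivations of the optimal decentralized mechanism and of the guarantee
for heterogeneous preferences, and show that the assumption in the latter
cannot be dropped. For correlated locations, we show that the worst-case ratio
is exactly $1/K$, which closes a logarithmic gap.
\end{abstract}

\section{Introduction}\label{sec:intro}

The operator of a service system usually knows more about its condition than
its customers do, and can influence them by choosing what to disclose. Often
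this knowledge is spread over several sites, and gathering it in one place is
costly. Two examples show the settings we have in mind.

\medskip\noindent
\textbf{Parking garages:} A city wants drivers to use its garages, whose
occupancies are driven by unrelated local events. It can publish a single
recommendation based on all the occupancies, or give each garage a sign
controlled by that garage's own counter.

\medskip\noindent
\textbf{A staged upgrade:} A chain upgrades its outlets in a fixed order, and
customers do not know how far the work has gone. Headquarters can direct them
to an outlet, or each outlet can advertise by itself. Here news about one
outlet is also news about the others.

\medskip
How much is lost when the sites speak separately? \citet{MIC}, henceforth MIC,
answered this question sharply for independent sites, and up to a logarithmic
factor for dependent ones. Their answer in the independent case is derived from
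a detailed solution of the decentralized design problem. We show that it can be
reached without solving any design problem.

\subsection{Model summary and contributions}

We use the model of MIC, an instance of Bayesian persuasion \citep{KG}. A
customer observes a signal and then joins one of $K$ locations or leaves. The
probability that she joins is the \emph{throughput}. Its optimal value is
$\thput$ when the signal may depend on all the states, and $\thputD$ when each
location must generate a message from its own state. Put
\[
  \Gamma_K = 1-(1-1/K)^K .
\]
Our theorems are numbered to match their counterparts in MIC. The contributions
are the following.

\begin{enumerate}
\item \textbf{A short proof of the main guarantee:}
Theorem~\ref{thm:main} states that $\thputD\ge\Gamma_K\thput$ for independent
locations. MIC formulate the centralized problem as a linear program. On the
decentralized side, they bound the number of signals by concavification, reduce
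to binary signals, and characterize the obedient binary mechanisms. From this
they obtain the decentralized optimum, which they compare with the centralized
one through $K$ further linear programs.

We instead start from an arbitrary centralized mechanism and have every
location redraw its \emph{whole signal}. This copies the customer's belief
about each location exactly, so there are no incentives to verify. The complete
proof consists of the observations \eqref{eq:T}--\eqref{eq:product}, which are
immediate from the definitions, and one paragraph in Section~\ref{sec:main}.

\item \textbf{The other results for independent locations:}
Working with posterior means also gives brief proofs of the formula for
$\thputD$ (Theorem~\ref{thm:opt}), the tightness of $\Gamma_K$
(Theorem~\ref{thm:tight}), and the guarantee for an operator who cares which
location is joined (Theorem~\ref{thm:het}). The last of these assumes that
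every location is unattractive a priori, and MIC ask whether this is needed.
Proposition~\ref{prop:counter} shows that no positive guarantee holds without
it.

\item \textbf{The exact worst case for dependent locations:}
For arbitrary joint distributions, MIC prove $\thputD\ge\thput/K$ and exhibit a
system with ratio $O(\log K/K)$. We recover the lower bound
(Theorem~\ref{thm:cor}) and replace their system by a simpler one whose ratio
is arbitrarily close to $1/K$ (Theorem~\ref{thm:cortight}).
\end{enumerate}

In short, with independent locations, the only thing decentralization removes
is the operator's ability to make different locations look attractive at
different times. The constant $\Gamma_K$ measures that loss.

\subsection{Related work}

The closest work is MIC. The conclusions of
Theorems~\ref{thm:opt}--\ref{thm:cor} are theirs, and we know of no other proof
of Theorem~\ref{thm:main} in its full generality. Several of our ingredients
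come from their paper. They average the probability of a recommendation over
the other locations' states, and in the correlated case they describe this as
one location simulating the rest. Our redrawing step applies that device to the
entire signal, at all locations at once. The identity \eqref{eq:local} appears
in their reduction to binary signals. The example in Theorem~\ref{thm:tight}
and the mechanism in Theorem~\ref{thm:het} are also theirs. We use none of
their results without proof.

Independent signaling was studied earlier by \citet{DX}, who obtain a
$(1-1/e)$-approximation for independent and identically distributed actions by
sending a separate binary signal for each action. \citet{GHHS} obtain related
approximations for non-identical actions with a limited number of signals.
Recently, \citet{JWX} studied a receiver who responds to the \emph{sum} of
independent coordinates, and found a quadratic loss. In contrasting their model
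with that of MIC, they note that there the receiver responds to the largest
posterior mean, so that each source can pool its states without harming the
others. This is the viewpoint of our formula \eqref{eq:T}.

The two probabilistic inequalities we use are classical, and we prove both. The
estimate \eqref{eq:amgm}, which is Lemma~4 of MIC in substance, is the one used
by \citet{GW} for maximum satisfiability. It is the basic example of a
correlation gap \citep{ADSY}, a notion applied to mechanism design by
\citet{Yan}. Lemma~\ref{lem:ville} is a case of the maximal inequality of
\citet{Ville}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:dec} treats
decentralized mechanisms. Section~\ref{sec:main} proves the main guarantee.
Sections~\ref{sec:het} and~\ref{sec:cor} cover heterogeneous preferences and
correlated locations. Section~\ref{sec:proofs} proves two lemmas, neither of
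which is used for the main guarantee.

\section{The model}\label{sec:model}

Location $k\in[K]=\{1,\dots,K\}$ has a random state $\hat\omega_k$ in a finite
set $\Omega_k$. The states are independent, except in Section~\ref{sec:cor}.
The customer gets utility $H_k=h_k(\hat\omega_k)$ from joining location $k$,
where $h_k\colon\Omega_k\to\mathbb{R}$ is arbitrary, and gets zero from
leaving.

A \emph{mechanism} $\sigma$ assigns to each state vector $\omega$ a
distribution $\sigma(\cdot\mid\omega)$ on a finite set $S$ of signals. The
customer knows the prior and $\sigma$, observes the signal $\hat s$, and takes
an action of highest conditional expected utility. As in MIC, ties are resolved
in the operator's favor. Joining some location is optimal exactly when the
largest posterior mean is nonnegative. The throughput of $\sigma$ is therefore
\begin{equation}\label{eq:T}
  T(\sigma)=\prob\bigl(\expec[H_k\mid\hat s]\ge 0
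  \text{ for some } k\in[K]\bigr).
\end{equation}
Let $\thput$ be the supremum of $T(\sigma)$ over all mechanisms. Conditional
distributions given events of probability zero may be chosen arbitrarily
throughout.

\section{Decentralized signaling}\label{sec:dec}

A mechanism $\psi$ is \emph{decentralized} if its signal is a vector
$\hat t=(\hat t_1,\dots,\hat t_K)$ of messages and
$\psi(t\mid\omega)=\prod_k\psi_k(t_k\mid\omega_k)$ for some local rules
$\psi_k$. Let $\thputD$ be the supremum of $T(\psi)$ over these mechanisms.

Under a decentralized mechanism the $K$ pairs $(\hat\omega_k,\hat t_k)$ are
independent, so
\begin{equation}\label{eq:local}
  \expec[H_k\mid\hat t]=\expec[H_k\mid\hat t_k].
\end{equation}
These $K$ posterior means are independent, and \eqref{eq:T} becomes
\begin{equation}\label{eq:product}
  1-T(\psi)=\prod_{k\in[K]}
  \Bigl(1-\prob\bigl(\expec[H_k\mid\hat t_k]\ge0\bigr)\Bigr).
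\end{equation}
A reader interested only in the main guarantee can now go to
Section~\ref{sec:main}.

The probability in the $k$th factor of \eqref{eq:product} is the throughput of
$\psi_k$ in the \emph{isolated} system that consists of location $k$ alone. To
maximize it, consider the linear program
\begin{equation}\label{eq:lp}
  q_k=\max\bigl\{\expec[x(\hat\omega_k)] \;:\;
  x\colon\Omega_k\to[0,1],\ \expec[x(\hat\omega_k)H_k]\ge0\bigr\},
\end{equation}
whose feasible set is nonempty and compact. By the \emph{binary rule} $x$ we
mean sending $1$ with probability $x(\hat\omega_k)$ and $0$ otherwise. The next
lemma, proved in Section~\ref{sec:proofs}, identifies $q_k$ as the optimal
isolated throughput.

\begin{lemma}\label{lem:iso}
The signal $\hat s$ of any mechanism satisfies
$\prob(\expec[H_k\mid\hat s]\ge0)\le q_k$. Equality holds when $\hat s$ is
generated by a binary rule that solves \eqref{eq:lp}.
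\end{lemma}

\begin{theorem}\label{thm:opt}
We have $\thputD=1-\prod_k(1-q_k)$. This value is attained whenever each
location uses a rule that is optimal in isolation, such as a binary rule
solving \eqref{eq:lp}.
\end{theorem}

\begin{proof}
The $k$th factor in \eqref{eq:product} is nonnegative and depends only on
$\psi_k$. By Lemma~\ref{lem:iso}, its minimum is $1-q_k$.
\end{proof}

If an optimal binary rule sends $0$ with positive probability, that message has
a negative posterior mean, since otherwise the isolated throughput would be
$1>q_k$. So the customer joins a best location among those that send $1$, and
leaves if there is none. This is the form of response described by MIC.

\section{The guarantee for independent locations}\label{sec:main}

We now prove the main theorem of MIC. The comparison holds mechanism by
mechanism, so we need no information about the optimum of either problem.

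\begin{theorem}\label{thm:main}
For every mechanism $\sigma$ there is a decentralized mechanism $\psi$ with
$T(\psi)\ge\Gamma_K T(\sigma)$. Hence
\[
  \thputD\ \ge\ \Bigl[1-\Bigl(1-\frac1K\Bigr)^K\Bigr]\thput .
\]
\end{theorem}

\begin{proof}
Let $\hat s$ be the signal of $\sigma$, and put $y=T(\sigma)$ and
$p_k=\prob(\expec[H_k\mid\hat s]\ge0)$. By \eqref{eq:T} and the union bound,
$y\le\sum_k p_k$. Let each location redraw the signal given its own state:
\begin{equation}\label{eq:redraw}
  \psi_k(s\mid\omega_k)=\prob(\hat s=s\mid\hat\omega_k=\omega_k),
  \qquad s\in S.
\end{equation}
Then $(\hat\omega_k,\hat t_k)$ has the same law as $(\hat\omega_k,\hat s)$, so
$\expec[H_k\mid\hat t_k]$ has the same law as $\expec[H_k\mid\hat s]$. Thus
\eqref{eq:product} gives $1-T(\psi)=\prod_k(1-p_k)$. Finally,
\begin{equation}\label{eq:amgm}
  \prod_k(1-p_k)
  \le\Bigl(1-\frac1K\sum_k p_k\Bigr)^K
  \le\Bigl(1-\frac yK\Bigr)^K
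  \le(1-y)+y\Bigl(1-\frac1K\Bigr)^K
  =1-\Gamma_K\,y,
\end{equation}
by the AM--GM inequality, the bound $y\le\sum_k p_k$, and the convexity of
$z\mapsto(1-z/K)^K$ on $[0,1]$, in that order.
\end{proof}

Redrawing preserves the law of the customer's whole posterior about
$\hat\omega_k$, and not only that of its mean. The same proof therefore covers
a customer who joins whenever, for some $k$, her posterior about $\hat\omega_k$
lies in an arbitrary prescribed set of acceptable beliefs. Such a set need not
be convex, in which case signals cannot in general be merged into
recommendations.

The example of MIC shows that the constant is the best possible. We include it
with a convenient choice of parameters.

\begin{theorem}\label{thm:tight}
For all $K$ and $\epsilon>0$, some system of $K$ independent locations has
$\thput=1$ and $\thputD\le\Gamma_K+\epsilon$.
\end{theorem}

\begin{proof}
Let each state be $1$ with probability $\rho\in(0,1)$ and $0$ otherwise. Put
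$Q=1-(1-\rho)^K$ and $H_k=\hat\omega_k/Q-1$. Suppose the operator names a
uniformly random location among those with the highest state. By symmetry,
whichever location is named is in state $1$ with conditional probability $Q$,
and so has posterior mean zero. Hence $\thput=1$.

Any $x$ feasible in \eqref{eq:lp} satisfies
$\expec[x(\hat\omega_k)]\le\expec[x(\hat\omega_k)\hat\omega_k]/Q\le\rho/Q$. By
Theorem~\ref{thm:opt}, $\thputD\le1-(1-\rho/Q)^K$. This tends to $\Gamma_K$ as
$\rho\to0$, because $\rho/Q\to1/K$.
\end{proof}

\section{Heterogeneous preferences over locations}\label{sec:het}

Suppose now that the operator earns $v_k\in\mathbb{R}$ if the customer joins
location $k$, and zero if she leaves. Let $\val$ and $\valD$ be the suprema of
the expected payoff over all mechanisms and over decentralized ones. MIC extend
their guarantee under the following condition.

\begin{assumption}\label{as:neg}
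Every location has $\expec[H_k]<0$.
\end{assumption}

\begin{theorem}\label{thm:het}
Under Assumption~\ref{as:neg}, some decentralized mechanism with binary
messages earns at least $\Gamma_K\val$. In particular,
$\valD\ge\Gamma_K\val$.
\end{theorem}

\begin{proof}
Let location $k$ use a binary rule $x_k$ that solves \eqref{eq:lp} if $v_k>0$,
and the rule $x_k=0$ otherwise. In both cases
$\expec[x_k(\hat\omega_k)H_k]=0$. Indeed, Assumption~\ref{as:neg} forces
$q_k<1$, so if the constraint were slack at an optimal $x_k$, then
$(1-\theta)x_k+\theta$ would be feasible and better for small $\theta>0$. Thus
message $1$ has posterior mean zero, and message $0$ has a negative posterior
mean. By \eqref{eq:local}, it is optimal for the customer to join a location
with the largest $v_k$ among those sending $1$, and to leave if there is none.
Let $W\ge0$ be the resulting payoff.

Let $W'$ be the payoff under any other mechanism and optimal response. Fix
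$r\ge0$, and put $J=\{k:v_k>r\}$ and $y=\prob(W'>r)$. The customer joins only
locations of nonnegative posterior mean, so $y\le\sum_{k\in J}q_k$ by
Lemma~\ref{lem:iso}. Applying \eqref{eq:amgm} with $p_k=q_k\ind\{k\in J\}$
gives
\[
  \prob(W>r)=1-\prod_{k\in J}(1-q_k)\ge\Gamma_K\,\prob(W'>r).
\]
Integrating over $r\ge0$ yields
$\expec[W]\ge\Gamma_K\expec[\max\{W',0\}]\ge\Gamma_K\expec[W']$.
\end{proof}

MIC leave open whether Assumption~\ref{as:neg} can be removed. It cannot. If a
location of low value is attractive a priori, the operator may need good news
about one location to coincide with bad news about another.

\begin{proposition}\label{prop:counter}
Without Assumption~\ref{as:neg}, the ratio $\valD/\val$ can be arbitrarily
small, even for two independent locations with $v_1,v_2>0$.
\end{proposition}

\begin{proof}
Let each state be $1$ with probability $\rho\in(0,1/2)$ and $-1$ otherwise.
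Take $H_1=\hat\omega_1$, $H_2=-2\hat\omega_2$, $v_1=1$, and $v_2=\rho^2$.
Suppose the operator announces whether the event
$B=\{\max_k\hat\omega_k=1\}$ has occurred. For both $k$ we have
$\expec[\hat\omega_k\ind_B]=\rho-(1-\rho)\rho>0$, so on $B$ the customer joins
location~$1$. Hence $\val\ge\prob(B)\ge\rho$.

Under a decentralized mechanism, the posteriors
$\pi_k=\prob(\hat\omega_k=1\mid\hat t_k)$ are independent and have mean $\rho$.
The customer joins location~$1$ only if $2\pi_1-1\ge\max\{0,\,2-4\pi_2\}$,
which requires $\pi_1\ge1/2$ and $\pi_2\ge1/4$. By Markov's inequality, this
has probability at most $2\rho\cdot4\rho$. Thus $\valD\le8\rho^2+v_2=9\rho^2$,
and $\valD/\val\le9\rho$.
\end{proof}

\section{Correlated locations}\label{sec:cor}

In this section the states have an arbitrary joint distribution. Formula
\eqref{eq:T} remains valid, but \eqref{eq:local} may fail. We can still redraw
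the signal at a single location, which gives the bound of MIC.

\begin{theorem}\label{thm:cor}
For every joint distribution of the states, $\thputD\ge\thput/K$.
\end{theorem}

\begin{proof}
Fix $\sigma$ and define $p_k$ as in the proof of Theorem~\ref{thm:main}. By the
union bound, some $k$ has $p_k\ge T(\sigma)/K$. Let this location use
\eqref{eq:redraw}, and let the others send constant messages. Then
$\expec[H_k\mid\hat t]=\expec[H_k\mid\hat t_k]$ has the law of
$\expec[H_k\mid\hat s]$, so the throughput is at least $p_k$.
\end{proof}

The example of MIC for this setting has three states per location and a utility
of $-\infty$, and bounds the worst-case ratio by $O(\log K/K)$. The staged
upgrade from the introduction gives the exact value, with two states per
location and finite utilities.

\begin{theorem}\label{thm:cortight}
For all $K$ and $\epsilon\in(0,1)$, some system of $K$ locations with binary
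states has $\thput=1$ and $\thputD\le1/K+\epsilon$.
\end{theorem}

\begin{proof}
Let $\tau\in\{0,\dots,K\}$ satisfy $\prob(\tau\ge k)=\epsilon^k$ for each $k$,
and set
\[
  \hat\omega_k=\ind\{\tau\ge k\},\qquad
  h_k(0)=-1,\qquad h_k(1)=\frac1{K\epsilon^k}.
\]
Suppose the operator names location $\tau$ if $\tau\ge1$, and a uniformly
random location if $\tau=0$. Since $\prob(\tau=k)\ge(1-\epsilon)\epsilon^k$,
\[
  \expec\bigl[H_k\ind\{\hat s=k\}\bigr]
  =\frac{\prob(\tau=k)}{K\epsilon^k}-\frac{1-\epsilon}{K}\ge0 .
\]
The named location always has a nonnegative posterior mean, so $\thput=1$.

Now fix a decentralized mechanism $\psi$. Given $\tau=j$, the message vector
has law
\begin{equation}\label{eq:Pj}
  P_j(t)=\prod_{\ell\le j}\psi_\ell(t_\ell\mid1)
         \prod_{\ell>j}\psi_\ell(t_\ell\mid0).
\end{equation}
Put $M(t)=\max_{j\in[K]}P_j(t)$. For every $k$ and $t$,
\[
  \expec\bigl[H_k\ind\{\hat t=t\}\bigr]
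  =\frac1{K\epsilon^k}\sum_{j\ge k}\prob(\tau=j)P_j(t)
   -\sum_{j<k}\prob(\tau=j)P_j(t)
  \le\frac{M(t)}{K}-(1-\epsilon)P_0(t).
\]
So the customer joins only if $\hat t$ lies in
$A=\{t:M(t)\ge K(1-\epsilon)P_0(t)\}$. Lemma~\ref{lem:ville} in
Section~\ref{sec:proofs} gives $P_0(A)\le1/(K(1-\epsilon))$. Therefore
\[
  T(\psi)\le\prob(\tau\ge1)+(1-\epsilon)P_0(A)\le\epsilon+\frac1K .\qedhere
\]
\end{proof}

\section{Proofs and supporting results}\label{sec:proofs}

\subsection{Supporting material for Section~\ref{sec:dec}}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
Let $B=\{\expec[H_k\mid\hat s]\ge0\}$ and
$x(\omega_k)=\prob(B\mid\hat\omega_k=\omega_k)$. Since $B$ is determined by
$\hat s$,
\[
  \expec[x(\hat\omega_k)H_k]=\expec[H_k\ind_B]
  =\expec\bigl[\expec[H_k\mid\hat s]\,\ind_B\bigr]\ge0 .
\]
So $x$ is feasible in \eqref{eq:lp}, and
$\prob(B)=\expec[x(\hat\omega_k)]\le q_k$. A binary rule that solves
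\eqref{eq:lp} sends $1$ with probability $q_k$. If $q_k>0$, the constraint says
that this message has a nonnegative posterior mean. Hence the bound is
attained.
\end{proof}

\subsection{Supporting material for Section~\ref{sec:cor}}

\begin{lemma}[Ville's inequality]\label{lem:ville}
Let $P_0,\dots,P_K$ be as in \eqref{eq:Pj}, and let $\lambda>0$. Then the set
$A=\{t:\max_{j\in[K]}P_j(t)\ge\lambda P_0(t)\}$ satisfies
$P_0(A)\le1/\lambda$.
\end{lemma}

\begin{proof}
Let $A_j$ be the set of $t$ for which $j$ is the least index in $[K]$ with
\[
  \prod_{\ell\le j}\psi_\ell(t_\ell\mid1)
  \ge\lambda\prod_{\ell\le j}\psi_\ell(t_\ell\mid0).
\]
These sets are disjoint, and they cover every $t\in A$ with $P_0(t)>0$. On
$A_j$ we have $P_j\ge\lambda P_0$. Membership in $A_j$ depends only on
$t_1,\dots,t_j$, and these coordinates have the same joint law under $P_j$ and
$P_K$. Hence
\[
  \lambda P_0(A)\le\sum_j\lambda P_0(A_j)\le\sum_jP_j(A_j)
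  =\sum_jP_K(A_j)\le1 .\qedhere
\]
\end{proof}

\end{document}
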